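\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\let\epsilon\varepsilon
\let\phi\varphi
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\S{\mathcal S}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title{Optimal Change Point Estimation for Ergodic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sample of size $n$ consists of segments generated by unknown stationary ergodic processes. Earlier estimators locate the change points with error $o(n)$, provided that all segments have length linear in $n$. We obtain an error that is bounded in probability, and allow the segments to grow at any prescribed rate, however slow. The only other requirement is a separation condition on segments that share a distribution, and we prove it necessary. For independent segments we also attain the exact optimum: the posterior distribution available to an observer who knows the processes can be estimated in total variation without knowing them. This gives the smallest possible limiting risk, as well as confidence intervals whose length is bounded in probability.
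\end{abstract}

\section{Introduction}
{\bf Overview.}
How precisely can a change in a time series be located if the data on either side are only known to be stationary ergodic? Ryabko and Ryabko \cite[Theorem~3]{rr} estimate a single change point $k$ with error $o(n)$ almost surely, given constants $0<\alpha<\beta<1$ with $\alpha n<k<\beta n$. Khaleghi and Ryabko \cite{kr} dispense with the knowledge of these constants, and treat any known number $\kappa$ of change points, with arbitrary dependence between the segments. Their error is again $o(n)$, and their segments are again of linear length. These are the strongest results we know in this generality; see also \cite[Section~4.2]{book}.

Frequencies of an ergodic process can converge arbitrarily slowly, so both features may seem unavoidable, and linear lengths are described as necessary in \cite{kr,book}. Those works consider almost sure convergence. We show that neither feature is forced when errors are measured in probability, and we determine what takes their place.

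\noindent{\bf Bounded error.}
Theorem~\ref{th:tight} locates all change points with error $O_P(1)$. The estimator is given a lower bound $a_n$ on the segment lengths, which may tend to infinity as slowly as one likes. We also assume that the gap between any two segments with the same distribution is at least an (unknown) constant times the shorter of them. This assumption is vacuous for one change point and, more generally, for pairwise distinct distributions. It also holds whenever the lengths are linear, and in that case the almost sure guarantees of \cite{rr,kr} can be kept as well (Corollary~\ref{cor:as}).

\noindent{\bf The exact optimum.}
Suppose that the segments are independent, as in \cite{rr}. Consider an oracle who knows the processes and sees infinitely many observations on both sides of a change. Theorem~\ref{th:oracle} shows that the oracle's posterior distribution of the change point can be recovered from the sample alone. In particular, the probability of finding the change point exactly converges to that of the oracle. Khaleghi and Ryabko \cite{kr} ask whether consistency for all ergodic processes is compatible with optimality, up to constant factors, under i.i.d.\ or mixing assumptions. For fixed processes and bounded losses the answer is positive, with factor one, and optimality needs no such assumptions.

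\noindent{\bf What cannot be improved.}
If the separation condition fails, then estimation is impossible even for some known processes (Theorem~\ref{th:sep}). The bound $a_n$ cannot be replaced by the bare assumption that the lengths tend to infinity (Theorem~\ref{th:a}). Finally, in the almost sure formulation of \cite{rr} no rate better than $o(n)$ is attainable (Theorem~\ref{th:as}).

\noindent{\bf Related problems.}
Error $O_P(1)$ is classical under restrictions on the dependence. For independent observations see Hinkley \cite{hink} and, for nonparametric estimators and confidence regions, D\"umbgen \cite{dum}. Ben Hariz, Wylie and Zhang \cite{bwz} obtain it for a change in the marginal distribution when correlations decay polynomially. Ritov \cite{rit} constructs efficient estimators for independent observations with unknown distributions, in the different regime of a shrinking change.

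The number of change points cannot be estimated for general ergodic processes, since one cannot test whether two samples have the same distribution \cite{disc}. One can instead output a ranked list whose first $\kappa$ entries are consistent, as was done in \cite{list} for a known linear lower bound on the lengths. Our first estimator is also such a list, and its construction does not use $\kappa$.

\noindent{\bf Methodology.}
We start from the empirical distributional distance and the splitting statistic of \cite{rr}. The new step is to score a point by the \emph{most homogeneous} window that contains it. A point inside a segment has a good window, namely that segment, whereas a change point has none. Thus the ergodic theorem is only ever applied from the ends of the true segments, where no rate is needed. A standard cumulative sum \cite{bd} then makes the error bounded.

To learn the posterior, we splice blocks from the two sides of a change into artificial samples with known change points. Three known devices are used in the analysis: discretization of a preliminary estimate, in the manner of Le Cam; the regret bound for following the leader \cite[Chapter~3]{cbl}; and averaging a sequential predictor over the length of its training sample, as in forecasting for stationary processes \cite{mya}. The counterexamples belong to the familiar family of constructions with successively longer time scales \cite{shields,disc}.

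All limits are taken for fixed processes, and no uniformity over processes is claimed. The posterior estimator is meant to establish what is possible, and is not designed for practical sample sizes.

\section{Preliminaries}
Let $\S$ be the set of stationary ergodic real-valued processes, each identified with its stationary extension to $\R^\Z$. Enumerate as $B_1,B_2,\dots$ the dyadic cubes $\prod_{j=1}^m[i_j2^{-l},(i_j+1)2^{-l})$, where $m,l\ge1$ and $i_j\in\Z$. Write $|B|$ for the dimension of a cube $B$, and $\rho(B)$ for the probability that $|B|$ consecutive outputs of $\rho$ fall in $B$. For a word $x$ of length $|x|$, let $\nu(x,B)$ be the fraction of its blocks of length $|B|$ that lie in $B$, with $\nu(x,B)=0$ if $|x|<|B|$. We regard $\rho$ and $\nu(x)$ as sequences indexed by the cubes.

\begin{definition}[distances \cite{gray,rr}]
Fix weights $w_i>0$ with sum $1$, and put $\|y\|=\sum_iw_i|y(B_i)|$. The distributional distance is $d(\rho,\rho')=\|\rho-\rho'\|$. Its empirical version is $\hat d(x,x')=\|\nu(x)-\nu(x')\|$.
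\end{definition}
Since the cubes determine a process, $d$ is a metric.

Fix $\kappa\ge1$ and $\rho_0,\dots,\rho_\kappa\in\S$ with $\rho_{r-1}\ne\rho_r$ for all $r$. Write $Z(u,v]=(Z_{u+1},\dots,Z_v)$. For each $n$ we observe $Z(0,n]$, and there are unknown nonrandom points $0=k_0<k_1<\dots<k_{\kappa+1}=n$. The $r$th \emph{segment} $Z(k_r,k_{r+1}]$ has length $n_r$ and is distributed as $n_r$ consecutive outputs of $\rho_r$. Unless stated otherwise, the joint law of the segments is arbitrary. The \emph{change points} are $k_1,\dots,k_\kappa$. We use two conditions, each for all large $n$.
\begin{itemize}
\item[(A)] $n_r\ge a$ for all $r$, where the integer $a=a_n\to\infty$ is given to the estimator.
\item[(B)] There is a constant $c\in(0,1]$, not given to the estimator, such that
$$
\sum_{p<r<q}n_r\ \ge\ c\min(n_p,n_q)\qquad\text{whenever $p<q$ and $\rho_p=\rho_q$.}
$$
\end{itemize}
If $\liminf n_r/n>0$ for all $r$, then both conditions hold with $a=\lfloor\sqrt n\rfloor$. As usual, $T_n=O_P(1)$ means that $\lim_{M\to\infty}\limsup_n\P(|T_n|>M)=0$.

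Put $\eta(m)=\sum_iw_i\min(1,|B_i|/m)$, which decreases to $0$. Let $\delta(m)$ be the maximum of $\|\nu(x)-\rho_r\|$ over all $r$ and all prefixes and suffixes $x$ of the $r$th segment with $|x|\ge m$. Empty maxima are $0$.

\begin{lemma}\label{l:basic}
\begin{itemize}
\item[(i)] If $x$ is the concatenation of $x_1,\dots,x_j$, then
$$
\Big\|\nu(x)-\sum_s\frac{|x_s|}{|x|}\nu(x_s)\Big\|\le j\,\eta(|x|).
$$
\item[(ii)] For every $\epsilon>0$ we have $\sup_n\P(\delta(m)>\epsilon)\to0$ as $m\to\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $C(x)$ count the blocks of $x$ that lie in $B$. Then
$$
0\le|x|\nu(x,B)-C(x)\le|B|,\qquad 0\le C(x)-\sum_sC(x_s)\le(j-1)|B|.
$$
Hence the $B$-coordinate of the difference in (i) is at most $\min(1,j|B|/|x|)$ in absolute value, which proves (i).

Let $X\sim\rho_r$. Birkhoff's theorem for the shift and for its inverse, together with dominated convergence, shows that
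$$
\sup_{l\ge m}\max\big\{\|\nu(X(0,l])-\rho_r\|,\ \|\nu(X(-l,0])-\rho_r\|\big\}\to0\quad\text{a.s.}
$$
The prefixes of the $r$th segment have the joint law of the words $X(0,l]$, $l\le n_r$. Its suffixes have that of the words $X(-l,0]$, $l\le n_r$. A union bound gives (ii).
\end{proof}

\section{Main results}
Ties are always broken in favour of the smallest candidate. If a procedure refers to data outside the sample, or is otherwise undefined, it returns an arbitrary fixed value.

\subsection{Estimation with bounded error}
Put $b=\lceil\sqrt a\,\rceil$. We measure the inhomogeneity of a window by
$$
H(u,v)=\max_{u+b\le t\le v-b}\hat d\big(Z(u,t],Z(t,v]\big).
$$

\begin{definition}[ranked list]
The score of a point $t\in[b,n-b]$ is
$$
\sigma(t)=\min\{H(u,v):\ 0\le u\le t-b,\ \ t+b\le v\le n\}.
$$
Let $t_1$ maximize $\sigma$, and let $t_{j+1}$ maximize $\sigma$ among the points at distance at least $2b$ from each of $t_1,\dots,t_j$.
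\end{definition}

Each entry of the list is then refined as follows. For $u<t<v$ put $\nu^-=\nu(Z(u,t])$ and $\nu^+=\nu(Z(t,v])$. Choose the cube $B=B_i$ that maximizes $w_i|\nu^-(B_i)-\nu^+(B_i)|$, and let
$$
f_s=\operatorname{sign}\big(\nu^-(B)-\nu^+(B)\big)\Big(I_{\{Z(s,s+|B|]\in B\}}-\frac{\nu^-(B)+\nu^+(B)}2\Big).
$$
Define $\Phi(u,t,v)$ as the maximizer of $S_y=\sum_{u\le s<y}f_s$ over $y\in[u,v-|B|]$.

\begin{definition}[change point estimator]
Let $\tilde k_1<\dots<\tilde k_\kappa$ be the points $t_1,\dots,t_\kappa$ in increasing order, and put
$$
\check k_r=\Phi\big(\tilde k_r-\lfloor a/2\rfloor,\ \tilde k_r,\ \tilde k_r+\lfloor a/2\rfloor\big).
$$
\end{definition}

\begin{theorem}\label{th:tight}
Under (A) and (B), with arbitrary dependence between the segments,
$$
\max_{1\le r\le\kappa}|\check k_r-k_r|=O_P(1).
$$
Moreover, $\P(\sigma(t_\kappa)>\gamma)\to1$ for some $\gamma>0$, whereas $\sigma(t_{\kappa+1})\to0$ in probability.
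\end{theorem}

The proof uses two lemmas. The first is deterministic, and says that no window can conceal a change point. Put $\zeta=\delta(b)+\eta(b)+b/a$.

\begin{lemma}\label{l:window}
Assume (A) and (B). There is $\gamma\in(0,1/3]$, depending only on $\kappa$, $c$ and the processes, with the following property. If $\zeta\le\gamma$ and $[u+b,v-b]$ contains a change point, then $H(u,v)>\gamma$.
\end{lemma}
\begin{proof}
Let $\Delta$ be the least distance between two distinct processes among the $\rho_r$. Put $C=2(\kappa+1)(\kappa+6)$ and $\Lambda=2\kappa/c$, and choose $\gamma\le1/3$ with $2C\gamma\Lambda^{\kappa+1}<\Delta$. Suppose, for a contradiction, that $H(u,v)\le\gamma$.

Cut $Z(u,v]$ at all the change points in $[u+b,v-b]$, say $k_{i+1},\dots,k_j$. This gives pieces $x_i,\dots,x_j$, where $i<j$, of lengths $m_i,\dots,m_j\ge b$. For $i<r<j$, the piece $x_r$ is the whole $r$th segment. The piece $x_i$ is either a suffix of the $i$th segment, or that whole segment preceded by fewer than $b$ symbols. The symmetric statement holds for $x_j$. By Lemma~\ref{l:basic}(i), for all $r\in[i,j]$,
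\begin{equation}\label{e:pieces}
\|\nu(x_r)-\rho_r\|\le\delta(b)+2\eta(b)+b/a\le2\gamma,\qquad m_r\le2n_r.
\end{equation}

Let $\bar\nu=\nu(Z(u,v])$. At each of our cuts, the frequencies of the two parts of the window are within $\gamma$ of each other. By Lemma~\ref{l:basic}(i), each is therefore within $3\gamma$ of $\bar\nu$. Applying that lemma to $x_i\cdots x_r$ and using (\ref{e:pieces}), we get
$$
\Big\|\sum_{s=i}^rm_s(\rho_s-\bar\nu)\Big\|\le(\kappa+6)\gamma\sum_{s=i}^rm_s\qquad(i\le r\le j).
$$
Take the difference of the sums for $r$ and $r-1$, and then repeat the argument from the right end of the window. This gives
\begin{equation}\label{e:short}
m_r\|\rho_r-\bar\nu\|\le C\gamma\min\Big(\max_{s\le r}m_s,\ \max_{s\ge r}m_s\Big).
\end{equation}

Call $x_r$ \emph{typical} if $\|\rho_r-\bar\nu\|<\Delta/2$. All typical pieces correspond to the same process. Since $\rho_i\ne\rho_{i+1}$, some piece is not typical. Let $x_r$ be a longest such piece, and put $m=m_r$. By (\ref{e:short}), on each side of $x_r$ there is a piece longer than $m\Lambda^{\kappa+1}$.

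There are at most $\kappa$ pieces other than $x_r$. So for some $g\in\{0,\dots,\kappa\}$ no piece has length in $(m\Lambda^g,m\Lambda^{g+1}]$. Let $p<r<q$ be the indices nearest to $r$ with $m_p,m_q>m\Lambda^{g+1}$. Both $x_p$ and $x_q$ are longer than $m$ and hence typical, so $\rho_p=\rho_q$. The pieces between them are whole segments of length at most $m\Lambda^g$. Therefore
$$
\sum_{p<s<q}n_s\le\kappa m\Lambda^g<\frac\kappa\Lambda\min(m_p,m_q)\le c\min(n_p,n_q),
$$
which contradicts (B).
\end{proof}

\begin{lemma}\label{l:refine}
Let $k=k_r$ be a change point, let $u,t,v$ be data-dependent integers, and put $\ell=\min(k-u,v-k)$. Suppose that $\P(k_{r-1}\le u,\ v\le k_{r+1})\to1$, and that $\ell\to\infty$ and $|t-k|/\ell\to0$ in probability. Then $\Phi(u,t,v)-k=O_P(1)$.
\end{lemma}
\begin{proof}
Write $\mu=\rho_{r-1}$ and $\mu'=\rho_r$. By Lemma~\ref{l:basic}(i), with probability tending to $1$, both $\|\nu^--\mu\|$ and $\|\nu^+-\mu'\|$ are at most $\delta(\ell)+2\eta(\ell)+|t-k|/\ell$. This bound tends to $0$ in probability.

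Let $\beta=\max_iw_i|\mu(B_i)-\mu'(B_i)|>0$, and let $J$ be the finite set of those $i$ for which $w_i|\mu(B_i)-\mu'(B_i)|\ge\beta/2$. Suppose that $\|\nu^--\mu\|+\|\nu^+-\mu'\|\le\beta/4$. Then the chosen index $i$ belongs to $J$, and the sign in $f_s$ is that of $\mu(B)-\mu'(B)$. The midpoint in $f_s$ is within $\beta/(8w_i)$ of $(\mu(B)+\mu'(B))/2$, while $|\mu(B)-\mu'(B)|/2\ge\beta/(4w_i)$. Thus replacing the indicator in $f_s$ by $\mu(B)$ gives a number at least $\beta/8$, and replacing it by $\mu'(B)$ gives a number at most $-\beta/8$.

Let $x$ be the word $Z(y,k]$ if $y<k$, and $Z(k,y]$ if $y>k$. The sum of the indicators occurring in $S_y-S_k$ differs from $|x|\nu(x,B)$ by at most $|B|$. Consequently,
\begin{equation}\label{e:drift}
S_y-S_k\le-|y-k|\Big(\frac\beta8-e_y\Big)+|B|,
\end{equation}
where $e_y=|\nu(x,B)-\mu(B)|$ for $y<k$, and $e_y=|\nu(x,B)-\mu'(B)|$ for $y>k$.

If $\delta(M)\le\beta\min_{i\in J}w_i/16$, then $e_y\le\beta/16$ whenever $|y-k|\ge M$. If also $M>16\max_{i\in J}|B_i|/\beta$, then (\ref{e:drift}) gives $S_y<S_k$ for all these $y$. The point $k$ is a candidate with probability tending to $1$, so Lemma~\ref{l:basic}(ii) completes the proof.
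\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tight}]
Take $\gamma$ from Lemma~\ref{l:window}. By Lemma~\ref{l:basic}(ii), the event $\zeta\le\gamma/2$ has probability tending to $1$, and we work on this event. Lemma~\ref{l:window} gives $\sigma(k_r)>\gamma$ for $r=1,\dots,\kappa$.

Call a point \emph{near} $k_r$ if its distance from $k_r$ is less than $b$. If $t\in[b,n-b]$ is near no change point, then $k_r+b\le t\le k_{r+1}-b$ for some $r$, and
$$
\sigma(t)\le H(k_r,k_{r+1})\le2\delta(b)\le\gamma.
$$
Choosing a point near $k_r$ for the list excludes all points near $k_r$. It excludes no other change point, because $a\ge3b$. By induction, $t_1,\dots,t_\kappa$ have scores above $\gamma$ and are near distinct change points, and $\sigma(t_{\kappa+1})\le2\delta(b)$. Hence $|\tilde k_r-k_r|<b=o(a)$ for all $r$, and Lemma~\ref{l:refine} applies.
\end{proof}

For linear lengths, the same refinement improves the estimators of \cite{rr,kr} while keeping their guarantees.

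\begin{corollary}\label{cor:as}
Suppose that $\liminf n_r/n>0$ for each $r$, and that the $r$th segment is the initial part of one sequence $X^r\sim\rho_r$ for all $n$. Let $\bar k_r$ be any estimates with $\max_r|\bar k_r-k_r|=o(n)$ a.s. Put $\bar k_0=0$, $\bar k_{\kappa+1}=n$ and $u_r=\lfloor(\bar k_{r-1}+\bar k_r)/2\rfloor$. Then the error of $\Phi(u_r,\bar k_r,u_{r+1})$ is both $O_P(1)$ and almost surely $o(n)$.
\end{corollary}
\begin{proof}
The first claim follows from Lemma~\ref{l:refine}. For the second, note that the count of a cube $B$ in a subword of a segment is, up to $|B|$, a difference of two counts in prefixes. So for each $\epsilon>0$, almost surely, frequencies converge uniformly over all subwords of segments that have length at least $\epsilon n$. Hence $\nu^-\to\rho_{r-1}$ and $\nu^+\to\rho_r$ a.s., and (\ref{e:drift}) eventually gives $S_y<S_{k_r}$ for all $|y-k_r|\ge\epsilon n$.
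\end{proof}

\subsection{Matching the oracle}
In this subsection the segments are independent. Fix $r$ and write $k=k_r$, $\mu=\rho_{r-1}$ and $\mu'=\rho_r$.

We first define the benchmark. Let $P_t$ be the law on $\R^\Z$ under which $(\omega_i)_{i\le t}$ and $(\omega_i)_{i>t}$ are independent and come from $\mu$ and $\mu'$ respectively. Write $E_t$ for its expectation, and put $Q=\sum_{t\in\Z}P_t$. The shift $(\theta^s\omega)_i=\omega_{i+s}$ takes $P_t$ to $P_{t-s}$ and preserves $Q$.

Choose a cube $B_*$ with $\mu(B_*)\ne\mu'(B_*)$. Consider the two-sided walk that is $0$ at time $0$ and whose increment from $i$ to $i+1$ is
$$
\operatorname{sign}\big(\mu(B_*)-\mu'(B_*)\big)\Big(I_{\{\omega(i,i+|B_*|]\in B_*\}}-\frac{\mu(B_*)+\mu'(B_*)}2\Big).
$$
Under each $P_t$ it tends to $-\infty$ in both directions, by the ergodic theorem. Its least maximizer $\tau(\omega)$ is thus defined $Q$-almost everywhere, and $\tau(\theta^s\omega)=\tau(\omega)-s$. It follows that $Q(\tau=j)=\sum_tP_0(\tau=j-t)=1$ for each $j$, so $Q$ is $\sigma$-finite.

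\begin{definition}[oracle posterior]
Let $\phi=dP_0/dQ$ and $\pi(t\mid\omega)=\phi(\theta^t\omega)$.
\end{definition}
Then $\pi(t\mid\cdot)=dP_t/dQ$. Hence $\pi=\pi(\cdot\mid\omega)$ is a probability vector on $\Z$ for $Q$-almost every $\omega$, and $\pi(t\mid\theta^s\omega)=\pi(t+s\mid\omega)$. It is the posterior for a flat prior. For i.i.d.\ processes with equivalent marginals, it is proportional to the exponential of the two-sided log-likelihood ratio walk studied in \cite{hink}.

To compare the oracle with an estimator, extend the two segments adjacent to $k$ to a sequence $\omega\sim P_k$, independent of the other segments.

By a \emph{loss} we mean a function $\lambda:\Z\to[0,1]$ that is a nondecreasing function of the absolute value of its argument. For a probability vector $p$ on $\Z$ put
$$
\psi_\lambda(p)=\inf_{j\in\Z}\sum_t\lambda(j-t)p(t),\qquad\text{and let}\qquad R_\lambda=E_0\,\psi_\lambda(\pi).
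$$
The functional $\psi_\lambda$ is translation invariant and $1$-Lipschitz in the $\ell^1$ norm. In particular, $E_t\psi_\lambda(\pi)=R_\lambda$ for every $t$.

We now construct the estimator. Partition $\R$ into the dyadic intervals of length $2^{-h}$ in $[-h,h)$ and the complement of $[-h,h)$. For a word $x$, let $[x]_h$ record the cell of each of its symbols. Words of length $h$ have $D=(h2^{h+1}+1)^h$ possible records. Put $N=D^2$, and let $h$ be the largest integer with $hN\le a$. Thus $h\to\infty$.

For a position $s$, and for $1\le j<N$ and $0\le t<h$, form the spliced word
$$
V_{j,t}=\big[\,Z(s-jh,\ s-jh+t]\ \ Z(s+jh+t,\ s+jh+h]\,\big]_h .
$$
If $s\le k<s+h$, this word imitates a window with a change after its $t$th symbol. Let $\hat p_m(\cdot\mid v)$ be the empirical distribution of $t$ among the pairs $(j,t)$ with $1\le j\le m$ and $V_{j,t}=v$. If there are no such pairs, take the uniform distribution on $\{0,\dots,h-1\}$. Define a probability vector supported on $[s,s+h)$ by
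$$
F_s(s+t)=\frac1N\sum_{m=0}^{N-1}\hat p_m\big(t\ \big|\ [Z(s,s+h]]_h\big),\qquad0\le t<h.
$$

\begin{definition}[posterior estimator]
Given a preliminary estimate $\check k$, let $U$ be uniform on $\{0,\dots,h-1\}$ and independent of the data, and put $\hat\pi=F_{\check k-U}$. Let $\hat k_\lambda$ minimize $\sum_t\lambda(j-t)\hat\pi(t)$ over $j\in[\check k-U,\check k-U+h)$. For $\alpha\in(0,1)$, let $C_\alpha$ be a shortest interval with $\hat\pi(C_\alpha)\ge1-\alpha$.
\end{definition}
Since $\lambda$ is monotone, the minimum defining $\hat k_\lambda$ equals $\psi_\lambda(\hat\pi)$.

\begin{theorem}\label{th:oracle}
Suppose that the segments are independent, (A) holds, and $\check k-k=O_P(1)$. (Under (B), the estimate $\check k_r$ of Theorem~\ref{th:tight} qualifies.) Then:
\begin{itemize}
\item[(i)] $\E\|\hat\pi-\pi(\cdot\mid\omega)\|_1\to0$.
\item[(ii)] $\E\lambda(\hat k_\lambda-k)\to R_\lambda$ for every loss $\lambda$.
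\item[(iii)] $\liminf\P(k\in C_\alpha)\ge1-\alpha$, and $|C_\alpha|=O_P(1)$.
\end{itemize}
The limit in (ii) is optimal in the following sense.
\begin{itemize}
\item[(iv)] Keep the other change points in place, and let $k$ range over an interval $I_n\subset(k_{r-1},k_{r+1})$ of integers with $|I_n|\to\infty$. Every estimator $T$, even one that knows the processes and the other change points, satisfies
$$
\liminf_n\frac1{|I_n|}\sum_{k\in I_n}\E\lambda(T-k)\ge R_\lambda .
$$
\end{itemize}
\end{theorem}

For example, with $\lambda(j)=I_{\{j\ne0\}}$, the mode of $\hat\pi$ equals $k$ with limiting probability $E_0\max_t\pi(t)$, and this is the best possible.

For a finite interval $I\subset\Z$, let $\mathcal E_I$ be the experiment in which $K$ is uniform on $I$ and, given $K$, we have $\omega\sim P_K$. The conditional law of $K$ given $\omega$ is $\pi^I=\pi(\cdot\cap I)/\pi(I)$. Put $\chi(M)=E_0\pi(\{t:|t|>M\})$, which tends to $0$ as $M\to\infty$. Since $\|\pi^I-\pi\|_1=2\pi(\Z\setminus I)$, for each $M$ we have $\E\|\pi^I-\pi\|_1\le2\chi(M)+4M/|I|$. Hence
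\begin{equation}\label{e:post}
\E\|\pi^I-\pi\|_1\to0\qquad\text{as }|I|\to\infty .
\end{equation}

The next two lemmas concern $\mathcal E_I$ with $I=\{0,\dots,h-1\}$. In them $V=[\omega(0,h]]_h$, the vector $F_0$ is computed from $\omega$, and $g$ denotes a map from the $D$ possible records to probability vectors on $I$. The first lemma says that $V$ carries almost all the information about $K$.

\begin{lemma}\label{l:approx}
$\inf_g\E\|g(V)-\pi\|_1\to0$ as $h\to\infty$.
\end{lemma}
\begin{proof}
The recentred sequence $\bar\omega=\theta^{\tau(\omega)}\omega$ is a shift-invariant function of $\omega$, so it has the same law under every $P_t$. The $\sigma$-fields generated by $[\bar\omega(-M,M]]_M$ increase to the Borel $\sigma$-field as $M\to\infty$. By martingale convergence and Scheff\'e's lemma, the conditional expectations of $\pi(\cdot\mid\bar\omega)$ given these $\sigma$-fields converge to it in expected $\ell^1$ norm. Their expected mass outside $[-M,M)$ tends to $0$, and we move this mass to the point $0$. Thus for every $\epsilon>0$ there are $M\ge|B_*|$ and a function $G$ of $[\bar\omega(-M,M]]_M$, with values in probability vectors on $[-M,M)$, such that
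$$
\E\|G(\bar\omega)-\pi(\cdot\mid\bar\omega)\|_1<\epsilon .
$$

Let $\tau_h$ be the least maximizer on $[0,h-|B_*|]$ of the walk defining $\tau$. For large $h$ it is a function of $V$. If $M\le\tau_h\le h-M$, put $g(V)(t)=G(\theta^{\tau_h}\omega)(t-\tau_h)$, which for large $h$ is also a function of $V$. Otherwise let $g(V)$ be uniform.

The difference $\tau-K$ is independent of $K$, and its law does not depend on $h$. So $M\le\tau\le h-M$ with probability tending to $1$. On this event $\tau_h=\tau$, and $\|g(V)-\pi\|_1=\|G(\bar\omega)-\pi(\cdot\mid\bar\omega)\|_1$. Hence $\limsup_h\E\|g(V)-\pi\|_1\le\epsilon$.
\end{proof}

The second lemma says that $F_0$ is nearly as good as any function of $V$. Its bound does not depend on the processes.

\begin{lemma}\label{l:regret}
For every $g$,
$$
\E\|F_0-\pi^I\|_2^2\le\E\|g(V)-\pi^I\|_2^2+\frac{4(1+\log(Nh))}D .
$$
\end{lemma}
\begin{proof}
Take independent two-sided sequences $X\sim\mu$ and $Y\sim\mu'$, independent of $K$. Let $\omega_i=X_i$ for $i\le K$ and $\omega_i=Y_i$ for $i>K$. For $j\ge0$ and $t\in I$ put
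$$
V_{j,t}=\big[\,X(-jh,\ -jh+t]\ \ Y(jh+t,\ jh+h]\,\big]_h .
$$
For $j\ge1$ these are the spliced words used by $F_0$, and $V=V_{0,K}$. The rows $(V_{j,t})_{t\in I}$ form a stationary sequence in $j$, because $(X,Y)$ and $(\theta^{-h}X,\theta^hY)$ have the same law.

Let $e_t$ be the unit vector at $t$. Process the rows in the order $N-1,\dots,0$, and predict $e_t$ from $V_{j,t}$ by the empirical distribution formed from the rows already processed. We first bound the regret for an arbitrary realization.

Fix a record $v$. Suppose that it occurs $c_i$ times in the $i$th processed row, and put $C_i=c_1+\dots+c_i$. Let $L_i(p)$ be the sum of $\|p-e_t\|_2^2$ over these $c_i$ occurrences. Let $p_i$ be the empirical distribution for $v$ after $i$ rows; it is uniform while $C_i=0$. Since $p_i$ minimizes $L_1+\dots+L_i$, induction on the number of rows gives
$$
\sum_iL_i(p_i)\le\sum_iL_i(p_N)\le\sum_iL_i(g(v)).
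$$
If $c_i>0$, then $\|p_i-p_{i-1}\|_2\le\sqrt2\,c_i/C_i$. The function $L_i$ is $2\sqrt2\,c_i$-Lipschitz on the simplex, so $L_i(p_{i-1})-L_i(p_i)\le4c_i^2/C_i\le4hc_i/C_i$. As $C_N\le Nh$, we obtain
$$
\sum_iL_i(p_{i-1})\le\sum_iL_i(g(v))+4h(1+\log(Nh)).
$$

Sum over the $D$ records, divide by $Nh$, and take expectations. By stationarity, the expected loss on a row predicted from $m$ rows is $h\,\E\|\hat p_m(\cdot\mid V)-e_K\|_2^2$. Using convexity and $N=D^2$, we get
$$
\E\|F_0-e_K\|_2^2\le\frac1N\sum_{m=0}^{N-1}\E\|\hat p_m(\cdot\mid V)-e_K\|_2^2\le\E\|g(V)-e_K\|_2^2+\frac{4(1+\log(Nh))}D .
$$
Finally, $\E(e_K\mid\omega)=\pi^I$. So every vector $F$ that is a function of $\omega$ satisfies
$$
\E\|F-e_K\|_2^2=\E\|F-\pi^I\|_2^2+\E\|\pi^I-e_K\|_2^2 .
$$
Apply this to $F_0$ and to $g(V)$, and cancel the common term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:oracle}]
Put $I=\{0,\dots,h-1\}$ and $s=\check k-U$, and let $K\in I$ be the residue of $k-s$ modulo $h$. Then $K$ is uniform and independent of the sample and of $\omega$, and
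$$
\P(s\ne k-K)=\E\min(1,|\check k-k|/h)\to0 .
$$
We may therefore replace $s$ by $k-K$. The vector $F_{k-K}$ uses only $Z(k-Nh,k+Nh]$, which by (A) lies in the two segments adjacent to $k$. After a shift by $k-K$ we are thus exactly in the experiment $\mathcal E_I$, with $\hat\pi=F_0$ and change point $K$.

For probability vectors, $\|p-p'\|_2^2\le\|p-p'\|_1$. So Lemmas~\ref{l:approx} and~\ref{l:regret}, together with (\ref{e:post}), give $\E\|F_0-\pi\|_2\to0$. For every $M$,
$$
\E\|F_0-\pi\|_1=2\,\E\sum_t\big(\pi(t)-F_0(t)\big)_+\le2\sqrt{2M+1}\ \E\|F_0-\pi\|_2+2\chi(M).
$$
Letting first $h$ and then $M$ tend to infinity proves (i). By (\ref{e:post}) we also have $\E\|F_0-\pi^I\|_1\to0$.

Conditioning on $\omega$ now gives
$$
\E\lambda(\hat k_\lambda-K)=\E\sum_t\lambda(\hat k_\lambda-t)\pi^I(t)=\E\psi_\lambda(F_0)+o(1)=R_\lambda+o(1),
$$
which is (ii). In the same way, $\P(K\in C_\alpha)=\E\pi^I(C_\alpha)\ge1-\alpha-o(1)$. The event $|C_\alpha|>2M+1$ implies that $F_0$ has mass greater than $\alpha$ outside $[K-M,K+M]$. By Markov's inequality and (i), its probability is at most $\chi(M)/\alpha+o(1)$. This proves (iii).

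For (iv), take $k$ uniform on $I_n$. The sample is then a function of the observation $\omega$ in $\mathcal E_{I_n}$ and of independent noise, namely the other segments. The average risk of $T$ is therefore at least $\E\psi_\lambda(\pi^{I_n})$, which tends to $R_\lambda$ by (\ref{e:post}).
\end{proof}

\begin{remark}
Averaging $\hat\pi$ over $U$ gives a nonrandomized estimator that still satisfies (i). Also, $|\hat k_\lambda-\check k|<h=o(n)$. So if $\check k$ is taken from Corollary~\ref{cor:as}, then the single estimator $\hat k_\lambda$ has both the optimal limiting risk and the almost sure error $o(n)$ of \cite{rr,kr}.
\end{remark}

\subsection{Impossibility results}
The segments are independent in all the examples below. Two of them use the following construction.

Take words $W_s$, $s\ge1$, of lengths $m_s$ over $\{0,\dots,\kappa\}$, and numbers $\beta_s>0$ with $\sum_s\beta_sm_s\le1/2$. Let $\xi_{s,x}$, for $s\ge1$ and $x\in\Z$, be independent Bernoulli$(\beta_s)$ variables. If $\xi_{s,x}=1$, we say that there is a \emph{mark of stage $s$} at $x$. This mark offers the nonzero symbols of $W_s$ to the corresponding positions of $(x,x+m_s]$. Almost surely each position receives finitely many offers. It accepts the offer of the highest stage, taking the leftmost mark in case of a tie, and has value $0$ if there is no offer.

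We call the result the \emph{painted process}. It is a stationary coding of an i.i.d.\ sequence, so it belongs to $\S$. It takes the value $0$ with probability at least $1/2$.

Our first result shows that every violation of (B) is an obstruction to estimation.

\begin{theorem}\label{th:sep}
Let $l_0,\dots,l_\kappa$ be labels, with consecutive ones distinct, and let $p<q$ satisfy $l_p=l_q$. Suppose that all the lengths $n_r$ tend to infinity, and that $\liminf m/L=0$, where $m=\sum_{p<r<q}n_r$ and $L=\min(n_p,n_q)$. Let $\P_j$ be the law of the sample when $n_p$ and $n_q$ are replaced by $n_p+j$ and $n_q-j$.

There are finite-valued $\rho_0,\dots,\rho_\kappa\in\S$, with $\rho_r=\rho_{r'}$ exactly when $l_r=l_{r'}$, such that every estimator $T$, even one that knows these processes, satisfies
$$
\limsup_n\ \max_{|j|\le L/2}\ \P_j\big(|T-(k_{p+1}+j)|\ge L/4\big)\ge1/2 .
$$
\end{theorem}
\begin{proof}
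We may assume that the labels lie in $\{0,\dots,\kappa\}$ and that $l_p=l_q=0$. To a nonzero label assign the constant process with that value.

Choose sample sizes $1=N_0<N_1<\cdots$, and write $m_s,L_s$ for the values of $m,L$ at size $N_s$. We require that $\sqrt{m_s/L_s}\le2^{-s-1}/N_{s-1}$, and that all segments at size $N_s$ be longer than $m_1,\dots,m_{s-1}$. Put $\beta_s=(m_sL_s)^{-1/2}$. Let $W_s$ consist of $n_{p+1}$ copies of $l_{p+1}$, then $n_{p+2}$ copies of $l_{p+2}$, and so on up to $n_{q-1}$ copies of $l_{q-1}$, with the lengths taken at size $N_s$. Assign the painted process to the label $0$.

Take $n=N_s$. Dropping all marks of stages above $s$ changes the law of the sample by at most $N_s\sum_{s'>s}\beta_{s'}m_{s'}\le2^{-s-1}$ in total variation, so we drop them. The segments other than $p,\dots,q$ are independent of the rest and unaffected by $j$. It thus suffices to consider the positions in $(k_p,k_{q+1}]$.

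Let $x=k_{p+1}+j$, and let $\P'_j$ be the law of the painted process on these positions when $\xi_{s,x}$ is forced to be $1$. We claim that $\P_j$ and $\P'_j$ differ by at most $2(\kappa+2)\beta_sm_s$ in total variation. Under $\P_j$ each segment with label $0$ has its own family of marks, whereas under $\P'_j$ there is one common family. In every family, delete the unforced marks of stage $s$ at points $y$ with $|y-x|<m_s$. The probability that anything is deleted is at most the claimed bound.

After the deletion, the forced mark writes the correct constants on the segments with nonzero labels and leaves the others untouched. No unforced mark reaches two of the segments with label $0$: those of lower stages are too short, and those of stage $s$ miss $(x,x+m_s]$. Separate families and a common family therefore give the same law, which proves the claim.

Let $J_+$ be the set of integers in $[L_s/4,L_s/2]$, and let $J_-=-J_+$. Force a mark at $k_{p+1}+j$, with $j$ uniform on $J_\pm$. The density of the resulting law of the marks, relative to their original law, is
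$$
\frac1{\beta_s|J_\pm|}\sum_{j\in J_\pm}\xi_{s,k_{p+1}+j}.
$$
It has mean $1$ and variance at most $1/(\beta_s|J_\pm|)$. Now $\beta_sL_s\to\infty$ and $\beta_sm_s\to0$. Hence the averages of $\P_j$ over $J_+$ and over $J_-$ are at total variation distance $o(1)$.

The event $T\ge k_{p+1}$ implies an error of at least $L_s/4$ for $j\in J_-$, and its complement does so for $j\in J_+$. The two average error probabilities thus sum to at least $1-o(1)$.
\end{proof}

Next we show that some lower bound on the lengths has to be given, even for a single change point.

\begin{theorem}\label{th:a}
Let $\kappa=1$. No estimator $T$ satisfies $|T-k|/n\to0$ in probability for all pairs of distinct binary processes in $\S$ and all sequences of change points $k$ with $\min(k,n-k)\to\infty$.
\end{theorem}
\begin{proof}
Suppose that $T$ does. Let $\xi^1,\xi^2,\dots$ be independent stationary Markov chains on $\{0,1\}$, where $\xi^s$ changes state with probability $1/L_s$ at each step. The integers $L_s$ are chosen below. Given the chains, let the $Y_i$ be independent Bernoulli variables with parameters
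$$
\frac14+\sum_{s\ge1}2^{-s-1}\xi^s_i\ \in\ \Big[\frac14,\frac34\Big].
$$
The law $\rho$ of $Y$ is a factor of a product of mixing processes, so $\rho\in\S$. For $z\in[0,2^{-s}]$, define $\mu_{s,z}\in\S$ in the same way with parameters $\frac14+z+\sum_{s'<s}2^{-s'-1}\xi^{s'}_i$. It depends only on $z$ and $L_1,\dots,L_{s-1}$, and different $z$ give different processes.

For a sample that changes from $\mu_{s,z}$ to $\mu_{s,z+2^{-s-1}}$ at $t$, let $e_{s,n}(z)$ be the maximum of $\P(|T-t|>n/12)$ over $t\in[n/3,2n/3]$. By assumption, $e_{s,n}(z)\to0$ as $n\to\infty$. Let $U_s$ be uniform on $[0,2^{-s-1}]$, and put $L_0=1$. By dominated convergence we can choose, inductively, $L_s\ge\max(4L_{s-1},24s)$ such that $\E e_{s,L_s}(U_s)\le8^{-s}/2$.

Take $n=L_s$ and the sample $(1,\dots,1,Y_{s+1},\dots,Y_n)$. It has a change at $k=s$, from the constant process $1$ to $\rho$. Let $A$ be the event that on the positions $1,\dots,n$ the following hold:
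\begin{itemize}
\item the chain $\xi^s$ starts at $0$ and changes state exactly once, between $t$ and $t+1$ for some $t\in[n/3,2n/3]$;
\item all the chains $\xi^{s'}$ with $s'>s$ are constant.
\end{itemize}
Since $n\sum_{s'>s}1/L_{s'}\le1/3$, we have
$$
\P(A)\ge\frac12\cdot\frac{\lfloor n/3\rfloor}n\Big(1-\frac1n\Big)^{n-2}\cdot\frac23\ge\frac1{12e}.
$$
Given $A$ and $t$, the sum $z=\sum_{s'>s}2^{-s'-1}\xi_1^{s'}$ has the law of $U_s$.

Given $A$, $t$ and $z$, the law of our sample is at most $8^s$ times the law of a sample with independent segments that changes from $\mu_{s,z}$ to $\mu_{s,z+2^{-s-1}}$ at $t$. Indeed, the first $s-1$ chains have a uniform stationary law on $2^{s-1}$ states, so restarting them independently at $t+1$ costs a factor of at most $2^{s-1}$. Fixing the first $s$ symbols to be $1$ costs a factor of at most $4^s$.

Hence $\P(|T-t|>n/12\mid A)\le1/2$, and so $T\ge n/4$ with probability at least $1/(24e)$. But $k=s\le n/24$, while $\min(k,n-k)\to\infty$ along these sample sizes. This is a contradiction.
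\end{proof}

Finally, the improvement from $o(n)$ to $O_P(1)$ has no almost sure counterpart in the model of \cite{rr}.

\begin{theorem}\label{th:as}
Let $0<\epsilon_n\to0$. There are distinct binary $\rho_0,\rho_1\in\S$ with the following property. Let $X\sim\rho_0$, $Y\sim\rho_1$ and $Z=(X_1,\dots,X_k,Y_1,\dots,Y_{n-k})$. For every estimator $T$ there is a nonrandom sequence of change points $k$ with $k/n\to1/2$ such that
$$
\P\big(|T-k|\ge\epsilon_nn\ \text{ for infinitely many }n\big)\ge1/2 .
$$
\end{theorem}
\begin{proof}
Let $\rho_1$ be the constant process $1$. Since $\max_{n\le4L}\lceil\epsilon_nn\rceil=o(L)$, we can choose integers $L_s$ such that $m_s=2\max_{n\le4L_s}\lceil\epsilon_nn\rceil$ is at most $4^{-s-1}L_s$. Let $\rho_0$ be the painted process in which $W_s$ is a run of $m_s$ ones and $\beta_s=(m_sL_s)^{-1/2}$.

We have $\beta_sL_s\ge2^{s+1}$. By the Borel--Cantelli lemma, almost surely for all large $s$ there is a mark of stage $s$ at some $x\in(L_s,2L_s]$. For $n=2x$, the samples with change points $k=\lfloor n/2\rfloor$ and $k'=k+2\lceil\epsilon_nn\rceil$ are then identical, because $X(k,k']$ consists of ones. So $T$ errs by at least $\epsilon_nn$ for one of $k$ and $k'$. Almost surely this happens for infinitely many $n$, and hence one of the two sequences has the required property.
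\end{proof}

\end{document}
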